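# Noise induced stability at all correlation times: exact rates and arbitrary response curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle in a bistable potential that switches randomly between two shapes can favour the higher minimum in a window of correlation times $\tau$. This effect is usually described by a rate equation with static Kramers rates. We show that the stationary rate equation becomes exact with suitable $\tau$-dependent rates. For general potentials with fixed extrema we obtain the occupancy at low temperature $T$: its Arrhenius exponent uniformly in $\tau$ and, for smooth potentials, its prefactor for $\tau\gg\ln(1/T)$. In this range the static rates are correct if the two force profiles do not cross. If they cross, the static rates can fail by exponentially large factors, even for exponentially long $\tau$. A minimum that is never the absolute one can then carry almost all the probability. Finally, at any fixed temperature the occupancy can approximate every continuous function of $\tau\in[0,\infty]$ with values in $[0,1]$.

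PACS numbers: 05.40.-a, 02.50.Ey, 82.20.Db

Activated transitions in molecules and other small systems are commonly modelled by diffusion between the wells of a potential. When the barriers are high, Kramers' theory [1] reduces the potential to a few rates. If the environment makes the potential fluctuate slowly, it seems natural to keep these rates and let them fluctuate too.

This idea has guided much of the work on resonant activation, discovered by Doering and Gadoua [2]. Bier and Astumian [3] and Pechukas and Hänggi [4] explained the effect with fluctuating rates. Reimann [5] showed that fluctuations of the shape of a barrier can also accelerate the escape. Weak-noise escape rates for general potentials and correlation times were derived by singular perturbation theory [6], and fast switching has been treated with WKB and large deviation methods [7].

For an asymmetric double well, Mielke [8] found noise induced stability: at intermediate $\tau$, the minimum that is usually the higher one is strongly occupied. He solved a piecewise linear model and explained the result with a rate equation. In [9] he extended the rate description to general noise. Using heuristic arguments and examples, he concluded there that it applies whenever the minima do not move and the fluctuations are slow compared with intra-well relaxation.

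Here we calculate the occupancy for general potentials and all $\tau$. We prove the formula of [8] for one class of potentials, show that the criterion of [9] fails outside this class, and give the rates that replace the static ones. We also show that the single window of [8] is one case of a completely arbitrary response.

The particle obeys
$$\dot x=-V_{z(t)}'(x)+\xi(t),\tag{1}$$
where $\xi$ is Gaussian white noise with correlation $2T\delta(t-t')$. The process $z(t)=\pm$ flips from $z$ to $-z$ at the rate $\gamma p_{-z}$, with $\gamma=1/\tau$, $p_\pm>0$ and $p_++p_-=1$. For a two-component quantity $u$ we write $\langle u\rangle=p_+u_++p_-u_-$ and $(Qu)_z=p_{-z}(u_{-z}-u_z)$.

Both potentials have their maximum at $0$ and their minima at $-\ell_1$ and $\ell_2$. We describe the left and right flanks by the slopes
$$s_{1z}(x)=V_z'(-x),\qquad s_{2z}(x)=-V_z'(x),\qquad x>0,\tag{2}$$
and omit the flank index $i=1,2$ when possible. We assume that each $s_z$

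- is piecewise continuous,
- has a positive lower bound on every closed subinterval of $(0,\ell)$,
- is non-positive beyond $\ell$, and lies below a negative constant for large $x$.

The static barrier is $\int_0^\ell s_z\,dx$. The pointwise minimum and maximum of $s_\pm$ are denoted by $s_{\min}$ and $s_{\max}$.

Let $\bar n$ be the stationary probability of $x<0$, and let $\Omega=\bar n/(1-\bar n)$. A two-state model with escape rates $r_{iz}$ out of well $i$ gives for these odds
$$\Omega[r]=\frac{\big\langle r_2/(1+\tau r_1+\tau r_2)\big\rangle}{\big\langle r_1/(1+\tau r_1+\tau r_2)\big\rangle}.\tag{3}$$
With static rates this is the formula of [8], in the form of Eq. (55) of [9].

What can go wrong with static rates? If $\tau=e^{a/T}$, a flip during the short climb to the barrier has a probability of order $e^{-a/T}$. But it may let the particle use the gentler slope on both parts of the climb, and so save more than $a$ in activation energy. We therefore call a step function $\zeta:[0,\ell]\to\{+,-\}$ a *protocol*, let $j(\zeta)$ be its number of flips, and define
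$$W_z(a)=\inf_{\zeta(0+)=z}\Big[\int_0^\ell s_{\zeta(x)}(x)\,dx+a\,j(\zeta)\Big].\tag{4}$$
For fast noise we need the root $\kappa(s,\theta)\in[s_{\min},\langle s\rangle]$ of
$$\kappa(\kappa-s_+)(\kappa-s_-)=\theta\,(\kappa-\langle s\rangle).\tag{5}$$
This is the zero-energy condition of the WKB theory [6,7] and is not new. We set
$$B_z=\int_0^\ell\kappa\big(s(x),T/\tau\big)\,dx\quad(\tau\le1),\qquad B_z=W_z(T\ln\tau)\quad(\tau>1).\tag{6}$$
Our three results are the following.

**(I) All correlation times.** *For all potentials described above,*
$$\lim_{T\to0}\ \sup_{0<\tau<\infty}\ T\,\Big|\ln\Omega-\ln\Omega\big[e^{-B/T}\big]\Big|=0.\tag{7}$$

**(II) Prefactors.** *Let $V_\pm$ also be $C^2$, with non-degenerate extrema and no other critical points. Suppose that on each $(0,\ell_i)$ the difference $s_+-s_-$ changes sign at finitely many points, the crossings, and that $s_+'\ne s_-'$ there. Call a protocol admissible if it flips only at crossings, and only into the state whose slope is smaller just beyond the crossing. Define*
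$$\hat r_z=\sum_{\zeta}\frac{\sqrt{s_z'(0)\,|s_{\zeta(\ell)}'(\ell)|}}{2\pi}\;e^{-\int_0^\ell s_\zeta dx/T}\prod_{\text{flips }x_j}\frac{p_{\zeta(x_j+)}}{\tau\,s_+(x_j)}\sqrt{\frac{2\pi T}{|s_+'(x_j)-s_-'(x_j)|}},\tag{8}$$
*where the finite sum runs over admissible protocols starting in $z$. Then $\Omega/\Omega[\hat r]\to1$ whenever $T\to0$ and $\tau/\ln(1/T)\to\infty$. There is no upper restriction on $\tau$.*

**(III) Arbitrary response.** *Fix the temperature and $p_\pm$. Let $N:[0,\infty]\to[0,1]$ be continuous and $\eta>0$. There are piecewise linear potentials of the above type, with $\ell_1=\ell_2$, such that $|\bar n(\tau)-N(\tau)|<\eta$ for all $\tau$. If $N(0)=N(\infty)$, one can take $V_+=V_-$ near all three extrema. If this common value is below $1/2$, the left minimum can also be taken to be the higher one.*

Without crossings, (8) is Kramers' rate. Then (II) proves the formula of [8] for all such smooth potentials.

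With a crossing, $W_z(0)=\int_0^\ell s_{\min}dx$ lies below both static barriers. For $\tau=e^{a/T}$ with small $a>0$, (I) gives
$$T\ln\Omega\to\min_zW_{1z}(a)-\min_zW_{2z}(a).$$
The static rates then give the wrong exponent, unless the reductions on the two flanks happen to be equal.

As an example take $p_\pm=1/2$, $\ell_1=\ell_2=2$ and $s_{1\pm}=2$ on $(0,2)$. Let $s_{2+}$ equal $1$ on $(0,1)$ and $5$ on $(1,2)$, and let $s_{2-}$ take these values in the opposite order. The wells have depths $4$ and $6$ at all times, so static rates predict $T\ln\Omega\to-2$ for every $\tau$. However, $\min_zW_{2z}(a)=\min(6,2+a)$, and (I) gives
$$T\ln\Omega\to\max(2-a,-2).$$
For $\tau=T/\theta$ the limit is $4-2\kappa$, which by (5) is positive exactly for $\theta<6$. Thus the permanently higher minimum is occupied with probability tending to one between $\tau=T/6$ and $\tau=e^{2/T}$. This contradicts the criterion of [9].

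Result (I) also locates the fast edge of the window in [8], which static rates cannot describe. In that model $s_{1\pm}=1,2$ and $s_{2\pm}=2,\tfrac12$. For $p_+=0.9$ the two roots of (5) coincide at $\kappa=1.04$, $\theta=0.6656$. As $T\to0$, the occupancy therefore steps from $0$ to $1$ at $\tau\approx1.50\,T$.

Let us now derive the exact rate equation on which all three proofs rest. Let $F_z(x)$ be the stationary distribution function of the position, conditioned on $z$. One integration of the Fokker–Planck equation gives
$$TF_z''+V_z'F_z'+\gamma(QF)_z=0.$$
Hence $u=F(-x)$ on flank 1 and $u=1-F(x)$ on flank 2 vanish at infinity and satisfy
$$(\mathcal Lu)_z:=Tu_z''-s_zu_z'+\gamma(Qu)_z=0.\tag{9}$$
The operator $\mathcal L$ generates the motion in the inverted potential, an instance of Siegmund duality [10]. It obeys the maximum principle for cooperative systems [11]: if $\mathcal Lu\le0$ on an interval and $u\ge0$ at both ends, then $u\ge0$ inside. At an infinite end the limit is meant.

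Let $H_{zw}(y,x)$ be the probability that the inverted motion, started at $y\ge x$ in state $z$, reaches $x$ and first does so in state $w$. As a function of $y$ it solves (9), with $H(x,x)=1$ and $H(\infty,x)=0$. The matrix $H$ is invertible, since a solution vanishing at $y$ and at infinity vanishes identically. The strong Markov property gives
$$\partial_yH(y,x)=M(y)H(y,x),\qquad M(x)=\partial_yH(y,x)\big|_{y=x}.$$
Inserting this in (9) yields $T(M'+M^2)-\mathrm{diag}(s)M+\gamma Q=0$. For constant coefficients this equation is known from Markov-modulated Brownian motion [12].

Write $M_{z,-z}=\alpha_z=\gamma p_{-z}m_z$ and $M_{zz}=-\alpha_z-k_z$. Both $\alpha_z$ and $k_z$ are non-negative, because $H$ is substochastic. With $D=k_++k_-+\alpha_++\alpha_-$, the off-diagonal elements and the row sums of the matrix equation read
$$Tm_z'=(s_z+TD)m_z-1,\qquad k_z'=(s_z/T+k_z)k_z+\alpha_z(k_z-k_{-z}).\tag{10}$$

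Put $n_z=F_z(0)$. Continuity of $F'$ at the barrier means $M_1(0)\,n=M_2(0)(1-n)$, that is,
$$-r_{1z}n_z+r_{2z}(1-n_z)+\gamma(\bar n-n_z)=0,\qquad r_{iz}=\frac{k_{iz}(0)}{m_{1z}(0)+m_{2z}(0)}.\tag{11}$$
Solving for $n_z$ and averaging gives $\Omega=\Omega[r]$ **exactly, for all $T$ and $\tau$**. In particular, $\Omega$ lies between the two ratios $k_{2z}(0)/k_{1z}(0)$. Also, changing each rate by a factor between $K^{-1}$ and $K$ changes (3) by a factor of at most $K^4$.

For $x\le\ell$, Eqs. (10) have the integral forms
$$m_z(x)=m_z(\ell)\,e^{-\int_x^\ell(s_z/T+D)}+\frac1T\int_x^\ell e^{-\int_x^y(s_z/T+D)}\,dy,\tag{12}$$
$$k_z(x)=\mathbb E_{x,z}\Big[e^{-\int_x^\ell(s_\zeta/T+k_\zeta)}\,k_{\zeta(\ell)}(\ell)\Big].\tag{13}$$
Equation (13) is the Feynman–Kac formula. The protocol $\zeta$ is now random: it starts in $z$ at $x$ and flips with rate $\alpha_\zeta$ per unit length.

We need three bounds. The first concerns the escape probability $h_z(y,x)=1-\sum_wH_{zw}(y,x)$, whose derivative at $y=x$ is $k_z(x)$. For a static slope $\sigma$ the corresponding quantities are
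$$k[\sigma](x)=\Big(\int_x^\infty e^{\int_x^y\sigma/T}dy\Big)^{-1},\qquad h[\sigma](y,x)=1-e^{-\int_x^yk[\sigma]}.$$
Since $(\mathcal Lh[\sigma])_z=(\sigma-s_z)\partial_yh[\sigma]$, the maximum principle gives
$$h[s_{\max}]\le h_z\le h[s_{\min}],\qquad k[s_{\max}]\le k_z\le k[s_{\min}].\tag{14}$$

Second, let $k^0_z=k[s_z]$ and $k_*(x)=\inf_{y\ge x}k[s_{\max}](y)$. For a function $f$ vanishing at $x$ and at infinity, integration by parts gives
$$f'(x)=-\frac1T\int_x^\infty\frac{k^0_z(x)}{k^0_z(y)}\,(Tf''-s_zf')\,dy.$$
We apply this to $f=H_{z,-z}(\cdot,x)$ and to $f=h_z(\cdot,x)-h[s_z](\cdot,x)$. In both cases (9) and (14) show that $|Tf''-s_zf'|\le\gamma p_{-z}e^{-k_*(x)(y-x)}$. Therefore
$$m_z(x),\quad\tau\,|k_z(x)-k^0_z(x)|\ \le\ \frac{k[s_{\min}](x)}{T\,k_*(x)^2}.\tag{15}$$

Third, (10) implies $\alpha_z'\ge\alpha_z^2-\gamma/T$ on $(0,\ell)$. Since $\alpha_z$ does not blow up before $\ell$,
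$$\alpha_z(x)\le\sqrt{\gamma/T}+(\ell-x)^{-1}.\tag{16}$$
Below, $c$ and $C$ are positive constants independent of $T$ and $\tau$.

*Proof of (I).* It suffices to consider sequences $T\to0$ along which $\theta=T/\tau$ and $a=\max(0,T\ln\tau)$ converge in $[0,\infty]$.

Suppose first that $\theta\to0$. The assumptions on the slopes give
$$k_*(\ell)\ge c,\qquad k[s_{\min}]\le C/T\ \text{ on }[0,\ell],\qquad 1-h[s_{\min}](\ell,0)\ge cT.$$
By (14), $c\le k_z(\ell)\le C/T$ and $\int_0^\ell k_z\le\ln(C/T)$. By (15) and (12), $m_z\le C/T^2$ on $[0,\ell]$. Hence $D\le C/T^3$, and (12) gives $m_z\ge cT^2$ on $[0,\ell-T]$. Combining (16) with $\alpha_z\le C/T^3$ gives $T\int_0^\ell\alpha_z\to0$. Equations (11) and (13) now show that
$$T\ln r_z=T\ln Z_z+o(1),\qquad Z_z=\mathbb E_{0,z}\,e^{-\int_0^\ell s_\zeta/T}.$$

The function $W_z$ is an infimum of non-decreasing affine functions and is constant for large $a$. It is therefore uniformly continuous on $[0,\infty)$.

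For a lower bound on $Z_z$, fix a protocol with $j$ flips that is nearly optimal for the limit of $a$. If $a\to\infty$, take $j=0$. The probability that $\zeta$ follows this protocol, with each flip displaced by at most a small $\delta$, is at least
$$(c\gamma T^2\delta)^j\,e^{-\int_0^\ell(\alpha_++\alpha_-)}.$$
The displacements change $\int s_\zeta$ by $O(\delta)$. Thus $T\ln Z_z\ge-W_z(a)-o(1)$.

For an upper bound, note that $j$ flips have probability at most $(C\gamma/T^2)^j/j!$. Put $a'=\max(0,-T\ln(C\gamma/T^2))$, so that $a'=a+o(1)$. If $a'>0$, summing over $j$ gives $Z_z\le e\cdot e^{-W_z(a')/T}$. For $a'=0$ this bound is trivial.

Finally, $\int_0^\ell\kappa\,dx\to\int_0^\ell s_{\min}dx=W_z(0)$ as $\theta\to0$. So $T\ln r_z+B_z\to0$ on both branches of (6), and (7) follows along the sequence.

Suppose next that $\theta\to\theta_0\in(0,\infty]$, and let $B=\int_0^\ell\kappa(s,\theta_0)dx$, where $\kappa(s,\infty)=\langle s\rangle$. Since $B$ does not depend on $z$, it is enough to show $T\ln k_z(0)\to-B$.

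Let $\Lambda(\varphi)$ be the largest eigenvalue of $\mathrm{diag}(\varphi^2-\varphi s_z)+\theta Q$, and let $v>0$ be its eigenvector with $\langle v\rangle=1$. The function $\Lambda$ is strictly convex, with $\Lambda(0)=0$ and $\Lambda(s_{\min})\le0\le\Lambda(\langle s\rangle)$. Evaluating the determinant shows that its positive zero is the root $\kappa$ of (5). Both $\Lambda$ and $v$ are smooth in $(\varphi,s,1/\theta)$, including at $1/\theta=0$. We write $h(x)=h(x,0)$.

For the upper bound, choose on $[\delta,\ell-\delta]$ smooth functions $0<\tilde s_z\le s_z$ and $0<\varphi<\kappa(\tilde s,\theta_0)$ with $\int\varphi\ge B-O(\delta)$. Let $v(x)$ be the eigenvector for $(\varphi,\tilde s,\theta)$, and put $u=v\,e^{-\int_x^{\ell-\delta}\varphi/T}$. For small $T$,
$$T\mathcal Lu\le(\Lambda+O(T))\,u\le0.$$
With $\mu=\max_zh_z$, the maximum principle gives $h\le\mu(\delta)+C_\delta u$ on this interval. On $[0,2\delta]$ we have $\mathcal Lx\le0$, so $h(x)\le x\,\mu(2\delta)/2\delta$. In particular $\mu(\delta)\le\mu(2\delta)/2$. Together these bounds give
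$$2\delta\,k_z(0)\le\mu(2\delta)\le2C_\delta\max_zu_z(2\delta)\le C_\delta'\,e^{-(B-O(\delta))/T}.$$

For the lower bound, choose on $[0,\ell]$ smooth positive $\tilde s_z\ge s_z$ and $\varphi>\kappa(\tilde s,\theta_0)$ with $\int\varphi\le B+\delta$. Now $u=v\,e^{\int_0^x\varphi/T}$ satisfies $\mathcal Lu\ge0$. By (14), $h_z(\ell)\ge cT$, so
$$h\ge c_\delta T\,e^{-(B+\delta)/T}\big(u-\max_zv_z(0)\big).$$
At $x=\delta$ the last factor exceeds $1$ for small $T$. On $[0,\delta]$ we compare $h$ with the subsolution $e^{Sx/T}-1$, where $S=\sup s_{\max}$. This gives $k_z(0)\ge c_\delta'\,e^{-(B+\delta+S\delta)/T}$. Letting $\delta\to0$ completes the proof. ∎

*Proof of (II).* Put $\varepsilon=\gamma\ln(1/T)$. The symbol $\sim$ means that a ratio tends to one as $T,\varepsilon\to0$.

We first estimate the coefficients in (13). For $x\le\ell$ and $\sigma=s_z,s_{\min},s_{\max}$, Laplace's method shows that $k[\sigma](x)$ lies between two constant multiples of $T^{-1/2}e^{-\int_x^\ell\sigma/T}$. Also $k_*(\ell-R\sqrt T)\ge c_RT^{-1/2}$ for each fixed $R$. By (15), $m_z(\ell)\le CT^{-1/2}$, and $|k_z-k_z^0|\le C_R\gamma T^{-1/2}$ on $[\ell-R\sqrt T,\ell]$. On the rest of the flank we use the Gaussian bound from (14), and then let $R\to\infty$. This gives
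$$k_z(\ell)\sim k_z^0(\ell),\qquad\int_0^\ell|k_z-k_z^0|\,dx\to0.\tag{17}$$
Away from $\ell$, $k_z$ is exponentially small.

With $d(x)=\min(x,\ell-x)$ we have $s_z\ge c\,d$. Hence $\int_x^ys_z\ge c(y-x)\big(d(x)+y-x\big)$, and (12) gives
$$m_z(x)\le\frac{C}{\sqrt T+d(x)},\qquad\int_0^\ell\alpha_z\,dx=O(\varepsilon).$$
So $\int D\to0$ away from $\ell$, and Laplace's method in (12) yields
$$m_z(x)\sim\frac1{s_z(x)}\ \text{ locally uniformly in }(0,\ell),\qquad m_z(0)\sim\sqrt{\frac{\pi}{2Ts_z'(0)}}.\tag{18}$$

Now cut $[0,\ell]$ at the crossings. On one piece $[x',x'']$, let $g$ be the state with the gentler slope and $\bar g$ the other state. Define $A_z=e^{-\int_{x'}^{x''}s_z/T}$ and
$$\lambda'=\int_{x'}^{x''}\alpha_{\bar g}(x)\,e^{-\int_{x'}^x(s_{\bar g}-s_g)/T}dx,\qquad\lambda''=\int_{x'}^{x''}\alpha_g(x)\,e^{-\int_x^{x''}(s_{\bar g}-s_g)/T}dx.$$
If $x'$ is a crossing, (18) shows that $\lambda'$ is asymptotically a half Gaussian integral. It equals one half of the factor that (8) assigns to a flip at $x'$. The same holds for $\lambda''$ if $x''$ is a crossing. If $x'=0$, we use only $\lambda'=O(\varepsilon)$.

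For $x''<\ell$, let $P_{zw}$ be the weight in (13) of crossing the piece from state $z$ to state $w$. On any subinterval, the weight from $g$ to $g$ is asymptotic to $e^{-\int s_g/T}$. Indeed, no path has a larger weight, and the path without flips has probability $1-O(\varepsilon)$. We classify the other paths by their first entry into $g$ and their last exit from it. This gives
$$P_{gg}\sim A_g,\qquad P_{\bar gg}\sim\lambda'A_g,\qquad P_{g\bar g}\sim\lambda''A_g,\qquad P_{\bar g\bar g}\sim A_{\bar g}+\lambda'\lambda''A_g.\tag{19}$$
In the last term the ordering of the two flips is irrelevant, because the integrals concentrate at opposite ends. If $x'=0$, that term is used only as an upper bound.

Consider now the last piece, where $x''=\ell$. By (17), the path without flips contributes asymptotically $k_z^0(x)$ to (13). Paths that start in $g$ and flip have probability $O(\varepsilon)$ and weight at most $Ck_g^0(x)$. Hence $k_g\sim k_g^0$ uniformly on the piece. Conditioning on the first flip then gives
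$$k_{\bar g}(x')\sim k^0_{\bar g}(x')+\lambda'k^0_g(x'),\qquad k_z^0(x')\sim\sqrt{\frac{|s_z'(\ell)|}{2\pi T}}\,A_z.\tag{20}$$
Again the term with $\lambda'$ is only an upper bound if $x'=0$.

We multiply the matrices (19) and the vector (20). All terms are positive, so the relative errors remain small. Leave aside the terms containing the $\lambda'$ of the first piece. Each remaining term belongs to an admissible protocol, given by the states held in the interior of the pieces. Each flip of this protocol occurs in two ways, just before or just after its crossing, and the two halves add up to the factor in (8).

The terms left aside occur only when $z$ is the steeper state of the first piece. Their sum is $O(\varepsilon)k_{-z}(0)$. With (11) and (18) we obtain
$$r_{iz}=(1+o(1))\,\hat r_{iz}+O(\varepsilon\,\hat r_{i,-z}).$$
The $\hat r$ are exponentially small, so $\tau\varepsilon\hat r=\hat r\ln(1/T)\to0$. The last term therefore does not affect the factors $1+\tau r_1+\tau r_2$ in (3). Its contribution to either average in (3) is smaller than that of the state $-z$ by a factor $O(\varepsilon+\max\hat r\,\ln(1/T))$. Thus $\Omega\sim\Omega[\hat r]$. ∎

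*Proof of (III).* Replacing $V_z(x)$ by $q^2V_z(x/q)$ and $T$ by $q^2T$ leaves $\bar n(\tau)$ unchanged. We may therefore take $T$ as small as we like. On each flank we choose
$$s_z(x)=1+Tw_z(x)\quad(0<x<\ell),\qquad s_z(x)=-\sqrt T\,\beta_z\quad(x>\ell).\tag{21}$$
The step functions $w_z$ and the constants $\beta_z>0$ do not depend on $T$. We first find the limit of $\Omega$ for this family, and then choose $w$ and $\beta$.

Rescaling $x-\ell$ by $\sqrt T$ shows that $b_z(\gamma)=\sqrt T\,k_z(\ell)$ is independent of $T$. By (14) it lies between $\beta_+$ and $\beta_-$. It is continuous for $0<\gamma<\infty$, because the decaying solutions of (9) beyond $\ell$ are two exponentials. Their rescaled exponents are the two simple positive roots of (5) with $s=\beta$ and $\theta=\gamma$. By (15), $b_z\to\beta_z$ as $\gamma\to0$.

For $\gamma\to\infty$ we use (10), which in the rescaled outer region reads
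$$(D-\beta_z)\alpha_z=\gamma p_{-z},\qquad(b_z-\beta_z)b_z+\alpha_z(b_z-b_{-z})=0.$$
The first equation gives $\alpha_z\to\infty$ and $p_+\alpha_+/(p_-\alpha_-)\to1$. The second gives $b_+-b_-\to0$ and $\sum_z(b_z-\beta_z)b_z/\alpha_z=0$. Hence $b_z\to\langle\beta\rangle$.

With the original noise $z(t)$, started in $z$, define
$$\psi_z(\gamma)=\mathbb E_z\Big[e^{-\int_0^\ell w_{z(t)}(t)\,dt}\;b_{z(\ell)}(\gamma)\Big].\tag{22}$$
This function is continuous on $[0,\infty]$, with
$$\psi_z(0)=\beta_ze^{-\int w_z},\qquad\psi_z(\infty)=\langle\beta\rangle e^{-\int\langle w\rangle}.$$
It is known that weak additional noise multiplies an escape rate by such a characteristic functional [13]. We need this uniformly in $\gamma$:
$$\sup_\gamma\big|\sqrt T\,e^{\ell/T}k_z(0)-\psi_z(\gamma)\big|\to0\qquad(T\to0).\tag{23}$$

By (14), $k_z(x)\le CT^{-1/2}e^{-(\ell-x)/T}$, so $\int_0^\ell k_z=O(\sqrt T)$. By (13), the first term in (23) is then (22) with $\zeta$ in place of $z(t)$, up to $o(1)$. By (15), $m_z(\ell)\le CT^{-1/2}$.

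In (12) the factor $e^{-\int_x^yD}$ decreases in $y$ and is the same for both states. For $x\le\ell-\delta$, the range $y-x<\sqrt T$ therefore dominates the rest of the integral and the boundary term. In this range $e^{-\int_x^yw_z}\to1$. Thus $m_+/m_-\to1$ on $[0,\ell-\delta]$, uniformly in $\gamma$. It remains to consider sequences along which $\gamma$ converges.

If the limit is finite, (12) gives $m_z\le C+CT^{-1/2}e^{-(\ell-x)/T}$. Hence $\int_x^yD\le C(y-x)+C\sqrt T$. Using (12) again, $m_z\to1$ at every $x<\ell$ and in $L^1(0,\ell)$. The flip rates of $\zeta$ thus converge in $L^1$ to those of $z(t)$, and its law converges in total variation.

If $\gamma\to\infty$, (16) and (12) give
$$\gamma m_z\ge\frac{c_\delta\,\gamma}{1+\sqrt{\gamma T}}\to\infty\quad\text{on }[0,\ell-\delta].$$
The flip rates diverge, with $\alpha_+/\alpha_-\to p_-/p_+$. The values of $\zeta$ at distinct interior points become independent with distribution $p_\pm$. So $\int w_\zeta\to\int\langle w\rangle$ in mean square, and the limit is $\psi_z(\infty)$. This proves (23).

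We now require that on each flank $\psi_z(0)$ is independent of $z$. Then, uniformly in $\gamma$,
$$\ln\Omega\to G(\gamma):=\ln\langle\psi_2(\gamma)\rangle-\ln\langle\psi_1(\gamma)\rangle.\tag{24}$$
Indeed, if $\gamma\to0$, both ratios $k_{2z}(0)/k_{1z}(0)$ tend to $e^{G(0)}$, and $\Omega$ lies between them. If $\gamma$ stays away from zero, so does $\gamma m_z(0)$. Then $\tau r_{iz}\to0$, and (24) follows from (3), (23) and $m_+(0)/m_-(0)\to1$.

After a small change of $N$ we may assume $0<N<1$. It then suffices to show that the functions $G$ are dense in $C[0,\infty]$.

We first fix the two end values. Take $\ell=1$ and $w_{iz}=\ln\beta_{iz}-\nu_i$, so that $\psi_{iz}(0)=e^{\nu_i}$. Then
$$G(0)=\nu_2-\nu_1,\qquad G(\infty)=G(0)+J_2-J_1,\qquad J_i=\ln\langle\beta_i\rangle-\langle\ln\beta_i\rangle.$$
Each $J_i$ can take any non-negative value, so both end values can be prescribed.

Next let $f$ be a step function of bounded support with $\int f=0$. Let $\hat z$ be $z$ shifted and scaled to zero mean and unit variance. At the top of flank 2 we insert a block with $w_z=\hat zf$, followed by a stretch of length $L$ with $w=0$. At the top of flank 1 we insert the same total length with $w=0$. By stationarity, $\langle\psi_1\rangle$ does not change. Neither do the values $\psi_{iz}(0)$.

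The block contributes a factor $X=e^{-\int f\hat z\,dt}$ in (22), and $X=1$ unless the noise flips inside the block. Both $X$ and the remaining factor are bounded above and away from zero, independently of $L$ and $\gamma$. Their covariance is at most $C\min(\gamma,e^{-\gamma L})$ in absolute value, which tends to zero uniformly as $L\to\infty$.

Up to an arbitrarily small uniform error, the insertion therefore adds $\ln\mathbb EX$ to $G$, where the average is over the stationary noise. Exchanging the flanks subtracts it. We repeat the insertion $K$ times with $f$ replaced by $\sqrt{2/K}\,f$. By Taylor expansion this adds or subtracts
$$\Phi_f(\gamma)=\iint f(t)f(t')\,e^{-\gamma|t-t'|}\,dt\,dt',$$
with a uniform error $O(K^{-1/2})$. Since $f$ can be rescaled, any real linear combination of the $\Phi_f$ can be added to $G$ with arbitrary accuracy.

Take $f=\mathbf 1_{[0,1]}-\mathbf 1_{[1,2]}$ and $f_j(t)=f(t-2-j)$ for $j=0,1,\dots$. Direct integration gives
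$$\Phi_{f+f_j}-2\Phi_f=-2e^{-j\gamma}\chi(\gamma),\qquad\chi(\gamma)=(1-e^{-\gamma})^4/\gamma^2.$$
So we can add $\chi$ times any polynomial in $e^{-\gamma}$. The function $\chi$ is bounded and positive on $(0,\infty)$. By the Weierstrass theorem these products approximate every continuous function of compact support in $(0,\infty)$. They therefore approximate every continuous function vanishing at $0$ and $\infty$, and density follows.

If $N(0)=N(\infty)$, take all $\beta_{iz}=1$ and finish with a stretch $w=0$ at the top of both flanks. Since each block has $\int f=0$, the potentials then agree outside the blocks. The depth of well $i$ is $\ell-T\nu_i$. If the common end value is below $1/2$, then $\nu_1>\nu_2$, and the left minimum is the higher one. ∎

Results (I) and (II) also bear on resonant activation. Shape fluctuations were known to matter when $\tau$ is comparable with the duration of the climb [5]. For dichotomous noise they still matter at exponentially long $\tau$, because a rare flip competes with an escape that is itself exponentially rare. A slow, smooth periodic modulation, for which an Eyring–Kramers law is proved in [14], offers no such sudden events.

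Result (III) may be compared with stochastic multiresonance [15], where many maxima occur as a function of the noise strength. Universal approximation is also known for the steady states of thermodynamic networks [16]. In our case the input is a correlation time, and one coordinate, two wells and two noise states suffice. The construction uses long flanks and high barriers, and we have not estimated how high they must be for a given accuracy. All three results assume one dimension, dichotomous noise and fixed extrema. For general potentials and $\tau\lesssim\ln(1/T)$ we have determined only the exponent.

The work in [8] was motivated by receptors and channels whose energy landscape is switched by a ligand. For such a model, the rates measured with and without the ligand determine the response to slow switching if the two force profiles do not cross. If they cross, binding or unbinding during the conformational change can dominate the transitions, and the rates (8) are needed.

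**References**

[1] H. A. Kramers, Physica **7**, 284 (1940).

[2] C. R. Doering and J. C. Gadoua, Phys. Rev. Lett. **69**, 2318 (1992).

[3] M. Bier and R. D. Astumian, Phys. Rev. Lett. **71**, 1649 (1993).

[4] P. Pechukas and P. Hänggi, Phys. Rev. Lett. **73**, 2772 (1994).

[5] P. Reimann, Phys. Rev. Lett. **74**, 4576 (1995).

[6] P. Reimann and T. C. Elston, Phys. Rev. Lett. **77**, 5328 (1996); P. Reimann, R. Bartussek and P. Hänggi, Chem. Phys. **235**, 11 (1998).

[7] J. Newby and J. Chapman, arXiv:1304.6957; G. Huang, M. Mandjes and P. Spreij, arXiv:1501.03020.

[8] A. Mielke, Phys. Rev. Lett. **84**, 818 (2000), cond-mat/9912238.

[9] A. Mielke, Phys. Rev. E **64**, 021106 (2001), cond-mat/0104330.

[10] D. Siegmund, Ann. Probab. **4**, 914 (1976); M. Guéneau and L. Touzo, arXiv:2312.13200 and arXiv:2404.10537.

[11] M. H. Protter and H. F. Weinberger, *Maximum Principles in Differential Equations* (Prentice-Hall, 1967).

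[12] L. C. G. Rogers, Ann. Appl. Probab. **4**, 390 (1994); S. Asmussen, Stochastic Models **11**, 21 (1995).

[13] L. Billings, M. I. Dykman and I. B. Schwartz, Phys. Rev. E **78**, 051122 (2008), arXiv:0808.3497.

[14] N. Berglund, arXiv:2007.08443.

[15] J. M. G. Vilar and J. M. Rubí, Phys. Rev. Lett. **78**, 2882 (1997), cond-mat/9703016.

[16] P. Lipka-Bartosik *et al.*, arXiv:2605.15985.
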